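\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{font=\normalfont\upshape}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{CSprobl}{Cuadra--Simson Problem}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Mod}{\mathrm{Mod}\text{-}}
\newcommand{\AB}{\mathrm{AB}\text{-}4^{\ast}}

\title[An elementary counterexample to the Cuadra--Simson Problem]
{An elementary counterexample to the\\ Cuadra--Simson Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18E10, 18G05, 16D40, 16S36}
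\keywords{Grothendieck category, locally coherent, flat generator, exact products, monoid algebra}

\begin{document}

\begin{abstract}
Cuadra and Simson asked whether enough flat objects force enough projectives in a locally finitely presented Grothendieck category. Martini, Parra, Saor\'in and Virili answered negatively, using recollements and the structure theory of Dubrovin--Puninski rings. We give an elementary proof. Consider the algebra over a field with generators $e_1,e_2,\dots$ and relations $e_ie_j=e_i$ for $i<j$. Its right modules in which every element is fixed by some $e_n$ form a locally coherent Grothendieck category with a flat generator and exact products, whose only projective object is zero. We also prove directly their theorem that having enough flats is equivalent to having exact products, and we extend their affirmative answer from semiregular to exchange endomorphism rings.
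\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a short, self-contained proof that a flat generator does not guarantee the existence of projective objects. Flatness is meant in the sense of Stenstr\"om \cite{St2}: an object is flat if all epimorphisms onto it are pure. The question arose in the study of comodules \cite[Open Problems~2.9]{CS07}.

\begin{CSprobl}
If every object of a locally finitely presented Grothendieck category is a quotient of a flat object, is every object a quotient of a projective one?
\end{CSprobl}

Martini, Parra, Saor\'in and Virili \cite{MPSV} proved that the answer is negative, even for locally coherent categories \cite[Proposition~5.15 and Remark~5.16(4)]{MPSV}. They first analyse the recollement attached to an idempotent ideal, and show that the quotient category has enough projectives exactly when the ideal is the trace of a projective module. Following a suggestion of Herbera and P\v r\'ihoda, they then find a suitable ideal in the endomorphism ring of a module over a nearly simple uniserial domain. Its finiteness and homological properties come from the work of Dubrovin and Puninski \cite{DP}. They also prove, by way of a theorem of Roos \cite{R65}, that a locally finitely presented Grothendieck category has enough flats precisely when its products are exact \cite[Corollary~5.9]{MPSV}. Related results on the existence of enough flats are in \cite{CI} and \cite{LLS}. More recently, Kanda \cite{Ka} found a locally noetherian category with exact products that is not generated by finitely generated projectives. That category does have a projective generator, so it is not a counterexample to the problem above.

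Our counterexample is, for any field $k$, the category
\begin{gather*}
\E=\{V\in\Mod R\mid \text{each $v\in V$ satisfies $ve_n=v$ for some $n$}\},\\
\text{where}\quad R=k\langle e_1,e_2,\dots\rangle/(e_ie_j-e_i\mid i<j).
\end{gather*}
The modules $R/(1-e_n)R$ are finitely presented generators, and inverting $e_n$ gives a flat module that maps onto the $n$-th of them. Nonzero projectives are excluded by counting the occurrences of a letter in a word. This is Theorem~\ref{thm.main}. An induction on the length of words shows that $\E$ is also locally coherent (Proposition~\ref{prop.coherent}), so the negative answer of \cite{MPSV} is recovered in full. No localization theory, and no result of \cite{MPSV} or \cite{DP}, is used.

Several ideas are borrowed. Looking for an ideal that is pure on one side and is not a trace on the other is the recipe of \cite[Theorem~5.14(ii)]{MPSV}. Sequences with $e_ne_{n+1}=e_n$ occur in Sakhaev's description of countably generated pure one-sided ideals (see \cite[Remark~2.10]{HP}). Our $R$ is the universal algebra containing such a sequence, so we claim no novelty for the algebra itself, only for its use here. Extracting a finitely generated left ideal $J=IJ$ from a projective module goes back to Whitehead \cite{W} (see also \cite[Lemma~2.5]{HP}). Our count of letters plays the role of P\v r\'ihoda's comparison of images in \cite[Proposition~5.15(iv)]{MPSV}.

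The paper is arranged as follows. Section~1 fixes terminology. Section~2 contains the counterexample. Section~3, which is independent of Section~2, proves the equivalence between enough flats and exact products by arguing inside the given category (Theorem~\ref{thm.flat-products}). The affirmative answer of \cite[Theorem~6.7]{MPSV}, which covers the Krull--Schmidt case and comodule categories, then follows in a few lines and under a weaker hypothesis (Corollary~\ref{cor.exchange}). We do not revisit the results of \cite{MPSV} on commutative rings or on the Telescope Conjecture.

\section{Preliminaries}

Modules are right modules, and $\G$ denotes a locally finitely presented Grothendieck category.

\subsection{Finitely presented objects}

We write $\fp(\G)$ for the subcategory of finitely presented objects. The category $\G$ is \emph{locally coherent} if $\fp(\G)$ is closed under kernels, and it is $\AB$ if products are exact. Since products are always left exact, the latter means that a product of epimorphisms is an epimorphism. We use three standard facts (see \cite[Chapter~V]{St} and \cite{CB}).
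\begin{enumerate}[(F1)]
\item $\fp(\G)$ is skeletally small, and each object is a direct limit of objects of $\fp(\G)$.
\item Given a set of finitely presented generators, the objects of $\fp(\G)$ are exactly the cokernels of morphisms between finite coproducts of these generators.
\item If $p\colon W\to X$ is an epimorphism and $X\in\fp(\G)$, there is $g\colon Y\to W$, with $Y\in\fp(\G)$, such that $pg$ is an epimorphism.
\end{enumerate}
A ring is \emph{right coherent} if its finitely generated right ideals are finitely presented. Its finitely presented modules are then closed under kernels.

\subsection{Flat objects and projective morphisms}

An epimorphism $p\colon W\to Z$ is \emph{pure} if every morphism from a finitely presented object to $Z$ factors through $p$. This is the usual notion, and it amounts to $p$ being a direct limit of retractions. An object $F$ is \emph{flat} if every epimorphism onto $F$ is pure, and $\G$ has \emph{enough flats} if every object is a quotient of a flat one.

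Call a morphism $X\to Z$ \emph{projective} if it factors through every epimorphism onto $Z$. Since pullbacks of epimorphisms are epimorphisms, the projective morphisms form a two-sided ideal. By definition, $F$ is flat exactly when all morphisms from finitely presented objects to $F$ are projective. A morphism from a finitely presented object to a coproduct factors through a finite subcoproduct, so coproducts of flat objects are flat. Hence $\G$ has enough flats as soon as each member of some generating set is a quotient of a flat object.

\section{Refuting the Cuadra--Simson Problem via a monoid algebra}

\subsection{The monoid of non-increasing words}

To \emph{reduce} a word in the letters $e_1,e_2,\dots$, delete every letter that has a letter of strictly smaller index somewhere to its left. The reduced words are those whose indices are non-increasing. Reducing a factor of a word beforehand does not change the reduction of the whole word. So the reduced words form a monoid $M$ under concatenation followed by reduction, and its identity $1$ is the empty word. Explicitly, for $u,w\in M$:
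\begin{equation}\label{eq.product}
\text{if $u$ ends in $e_i$, then $uw$ is $u$ followed by the letters of $w$ of index $\le i$.}
\end{equation}
Fix a field $k$, let $R=kM$ be the monoid algebra, and let $I$ be the two-sided ideal spanned by the nonempty words. This $R$ is the algebra of the Introduction, but we only need the description just given.

\begin{lem}\label{lem.words}
Let $u,w\in M$, let $V$ be an $R$-module, and let $v\in V$.
\begin{enumerate}[(i)]
\item If $u\ne1$, then $uw\ne w$.
\item If $ve_n=v$, then $ve_m=v$ for all $m\ge n$.
\item $v\in VI$ if and only if $ve_n=v$ for some $n$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By \eqref{eq.product}, the last letter of $u$ occurs more often in $uw$ than in $w$.

\smallskip\noindent(ii) For $m>n$ we have $ve_m=ve_ne_m=ve_n=v$.

\smallskip\noindent(iii) If $v=ve_n$, then $v\in VI$. Conversely, let $v=\sum v_iu_i$ be a finite sum with $v_i\in V$ and $1\ne u_i\in M$. For large $n$, \eqref{eq.product} gives $u_ie_n=u_i$ for all $i$, and so $ve_n=v$.
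\end{proof}

\subsection{The main theorem}

\begin{defn}
Let $\E$ be the full subcategory of $\Mod R$ formed by the modules $V$ with $V=VI$, that is, those in which every element is fixed by some $e_n$. For $n\ge1$, put $Q_n=R/(1-e_n)R$.
\end{defn}

By Lemma~\ref{lem.words}(iii), the submodule $VI$ belongs to $\E$ for every $R$-module $V$.

\begin{thm}\label{thm.main}
The category $\E$ has the following properties:
\begin{enumerate}[(i)]
\item it is a nonzero locally finitely presented Grothendieck category;
\item it has a flat generator, and hence enough flats;
\item it is $\AB$;
\item its only projective object is $0$.
\end{enumerate}
In particular, the answer to the Cuadra--Simson Problem is negative.
\end{thm}
\begin{proof}
(i) The two descriptions of $\E$ show that it is closed under submodules, quotients and coproducts. So it is abelian, its kernels and colimits are those of $\Mod R$, and its direct limits are exact. The canonical generator of $Q_n$ is fixed by $e_n$, so $Q_n=Q_nI\in\E$. Morphisms $Q_n\to V$ correspond to elements of $V$ fixed by $e_n$, so the $Q_n$ generate $\E$. They are finitely presented as modules, and hence in $\E$. Finally, $\E$ contains the module $k$ on which every word acts as the identity.

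\smallskip\noindent(ii) Let $F_n$ be the direct limit in $\Mod R$ of the sequence of left multiplications
\[
R\xrightarrow{\ e_n\cdot\ }R\xrightarrow{\ e_n\cdot\ }R\xrightarrow{\ e_n\cdot\ }\cdots .
\]
Every element of $F_n$ is represented by an element of $e_nR\subseteq I$, so $F_n\in\E$. The projection $R\to Q_n$ takes the same value on $r$ and $e_nr$, so it induces an epimorphism $F_n\to Q_n$. By (F2), any $X\in\fp(\E)$ is a finitely presented module. Thus any morphism $X\to F_n$ factors through one of the copies of $R$, and therefore lifts along every epimorphism onto $F_n$. So $F_n$ is flat in $\E$, and $\coprod_nF_n$ is a flat generator.

\smallskip\noindent(iii) The product in $\E$ of a family $(V_\lambda)$ is $(\prod V_\lambda)I$, where $\prod$ is the product of modules. Both $\prod$ and $V\mapsto VI$ preserve surjections.

\smallskip\noindent(iv) Let $P$ be projective in $\E$, and choose a surjection $\pi\colon L\to P$ from a free module with basis $(b_\lambda)$. Its restriction $LI\to PI=P$ is an epimorphism in $\E$, so it has a section $s\colon P\to LI$. Suppose that $0\neq p\in P$, and write $s(p)=\sum_\lambda b_\lambda r_\lambda$. Then
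\[
\sum_\lambda b_\lambda r_\lambda=s\pi s(p)=\sum_\lambda s\pi(b_\lambda)\,r_\lambda,
\qquad\text{with } s\pi(b_\lambda)\in LI.
\]
Comparing coordinates, every $r_\mu$ lies in $\sum_\lambda Ir_\lambda$. Let $S$ be the finite nonempty set of words that occur in the $r_\lambda$. It follows that each $w\in S$ can be written as $w=uw'$ with $u\ne1$ and $w'\in S$. Repeat this with $w'$, and so on. As $S$ is finite, some word recurs, which gives an equality $w=uw$ with $u\ne1$. This contradicts Lemma~\ref{lem.words}(i).
\end{proof}

\subsection{Local coherence}

Let $R_n\subseteq R$ be the subalgebra spanned by the words in $e_1,\dots,e_{n-1}$. The next proof strips off last letters, as is customary for free algebras (the transductions of \cite{Co}). Compare also the Gr\"obner basis criterion for coherence in \cite{Pi}.

\begin{lem}\label{lem.coherent}
The algebra $A=R_n$ is right coherent.
\end{lem}
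\begin{proof}
Let $A_d$ be the finite-dimensional subspace spanned by the words of length at most $d$. For $j<n$, let $\partial_j\colon A\to A$ be the $k$-linear map that removes the last letter of each word ending in $e_j$, and kills all other words. Then $x-\sum_j\partial_j(x)e_j\in A_0$ for all $x\in A$. Moreover,
\begin{equation}\label{eq.derivative}
\partial_j(ax)-a\,\partial_j(x)\in A_d\qquad\text{for all $a\in A_d$ and $x\in A$.}
\end{equation}
It suffices to check this when $a$ and $x$ are words. If $x\neq1$ and its last letter survives in $ax$, the difference is zero. Otherwise $ax=a$ and $a\,\partial_j(x)\in\{a,0\}$, by \eqref{eq.product}.

Let $\varphi\colon A^{s}\to A$ be given by $\varphi(x)=\sum_ia_ix_i$, with all $a_i\in A_d$. We must show that its kernel $K$ is finitely generated. Let $\partial_j$ act coordinatewise on $A^s$. By \eqref{eq.derivative}, $\partial_j(K)\subseteq\varphi^{-1}(A_d)$. As vector spaces, $\varphi^{-1}(A_d)=K\oplus U$ with $U$ finite-dimensional, so $U\subseteq A_c^{s}$ for some $c$.

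We claim that the finite-dimensional space $K\cap A_{c+1}^{s}$ generates $K$. Take $x\in K\cap A_m^{s}$ with $m>c+1$, and write $\partial_j(x)=y_j+z_j$ with $y_j\in K$ and $z_j\in U$. Then $y_j\in K\cap A_{m-1}^{s}$, while
\[
x-\sum_jy_je_j=\Bigl(x-\sum_j\partial_j(x)e_j\Bigr)+\sum_jz_je_j\in K\cap A_{c+1}^{s}.
\]
The claim follows by induction on $m$.
\end{proof}

\begin{prop}\label{prop.coherent}
The category $\E$ is locally coherent.
\end{prop}
\begin{proof}
Erasing the letters of index $\ge n$ defines a surjective algebra homomorphism $R\to R_n$, since these letters never cause the deletion of a letter of index $<n$. It kills $1-e_n$, so it induces a surjection $Q_n\to R_n$. In a reduced word the letters of index $\ge n$ come first, and they fix the generator of $Q_n$ by Lemma~\ref{lem.words}(ii). So $Q_n$ is spanned by the images of the words in $e_1,\dots,e_{n-1}$, and $Q_n\to R_n$ is bijective.

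Let $f\colon X\to Y$ be a morphism in $\fp(\E)$. For large $n$, both $X$ and $Y$ are quotients of finite coproducts of copies of $Q_n\cong R_n$, so they are modules over the quotient ring $R_n$. They are finitely presented over $R$, and hence over $R_n$. By Lemma~\ref{lem.coherent}, the kernel of $f$ is a finitely presented $R_n$-module. It is thus the cokernel of a morphism between finite coproducts of copies of $Q_n$, so it lies in $\fp(\E)$.
\end{proof}

\begin{rem}
The category $\E$ is not locally noetherian, because $Q_3\cong R_3$ contains the infinite direct sum $\bigoplus_{m\ge0}e_2^me_1R_3$. So it does not settle \cite[Problem~1.3]{Ka}, which asks for a locally noetherian $\AB$ category without a projective generator.
\end{rem}

\section{Flat generators versus exact products}

\subsection{A direct proof of the equivalence}

The equivalence of (a) and (b) below is due to \cite[Corollary~5.9]{MPSV}. Projective epimorphisms are the projective effacements that Roos uses to characterize $\AB$ in \cite[Corollary~1.4]{R06}, and which also appear in \cite[Proposition~5.3]{MPSV}. Condition (d) is an intrinsic counterpart of \cite[Theorem~7.8(c)]{MPSV}.

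\begin{thm}\label{thm.flat-products}
For a locally finitely presented Grothendieck category $\G$, these conditions are equivalent:
\begin{enumerate}[(a)]
\item $\G$ has enough flats;
\item $\G$ is $\AB$;
\item each $X\in\fp(\G)$ admits a projective epimorphism $q\colon Y\to X$ with $Y\in\fp(\G)$;
\item each $X\in\fp(\G)$ admits an epimorphism $q\colon Y\to X$ with $Y\in\fp(\G)$, such that $q\eta=q$ for some projective morphism $\eta\colon Y\to Y$.
\end{enumerate}
\end{thm}
\begin{proof}
``$\textup{(a)}\Rightarrow\textup{(c)}$'' Apply (F3) to an epimorphism $p\colon F\to X$ with $F$ flat. The resulting $g\colon Y\to F$ is projective, and so is the epimorphism $pg$.

\smallskip\noindent``$\textup{(c)}\Rightarrow\textup{(d)}$'' Choose projective epimorphisms $q\colon Y\to X$ and $q'\colon Y'\to Y$, with $Y,Y'\in\fp(\G)$. Then $q$ factors through the epimorphism $qq'$, say $q=qq'h$. Take $\eta=q'h$.

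\smallskip\noindent``$\textup{(d)}\Rightarrow\textup{(a)}$'' Let $F$ be the direct limit of $Y\xrightarrow{\eta}Y\xrightarrow{\eta}\cdots$, with canonical morphisms $\iota_n\colon Y\to F$. Each $\iota_n=\iota_{n+1}\eta$ is projective, and every morphism from a finitely presented object to $F$ factors through some $\iota_n$. So $F$ is flat. Since $q\eta=q$, the morphism $q$ induces an epimorphism $F\to X$.

\smallskip\noindent``$\textup{(b)}\Rightarrow\textup{(c)}$'' By (F1), there is a set $(p_\lambda\colon Y_\lambda\to X)_{\lambda\in\Lambda}$ representing all epimorphisms onto $X$ from finitely presented objects. Pull back the epimorphism $\prod p_\lambda$ along the diagonal $X\to X^\Lambda$. This gives an epimorphism $p\colon W\to X$ that factors through every $p_\lambda$. By (F3), it then factors through every epimorphism onto $X$, so it is projective. Now apply (F3) to $p$.

\smallskip\noindent``$\textup{(c)}\Rightarrow\textup{(b)}$'' Let $(p_\lambda\colon W_\lambda\to Z_\lambda)$ be a family of epimorphisms, and let $f\colon X\to\prod Z_\lambda$ with $X\in\fp(\G)$. Take $q$ as in (c). Each component of $fq$ is projective, so $fq$ factors through $\prod p_\lambda$. Hence $\im f=\im(fq)\subseteq\im(\prod p_\lambda)$. As $\fp(\G)$ generates $\G$, the morphism $\prod p_\lambda$ is an epimorphism.
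\end{proof}

\subsection{When the endomorphism rings are exchange rings}

A ring $T$ is an \emph{exchange ring} if, for each $x\in T$, there is an idempotent $e\in xT$ with $1-e\in(1-x)T$. Every semiregular ring, and in particular every semiperfect ring, is an exchange ring \cite[Sections~1--2]{Ni}. The next result therefore contains \cite[Theorem~6.7]{MPSV}.

\begin{cor}\label{cor.exchange}
Suppose that $\End(Y)$ is an exchange ring for all $Y\in\fp(\G)$. Then $\G$ has enough flats if and only if it is generated by finitely generated projective objects.
\end{cor}
\begin{proof}
Projective objects are flat, which gives one implication. For the other, let $X\in\fp(\G)$, take $q$ and $\eta$ as in Theorem~\ref{thm.flat-products}(d), and put $T=\End(Y)$. Choose an idempotent $e\in\eta T$ with $1-e\in(1-\eta)T$. Then $e$ is a projective morphism, so the direct summand $\im e$ of $Y$ is a finitely generated projective object. From $q(1-\eta)=0$ we get $q=qe$, so $q$ maps $\im e$ onto $X$.
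\end{proof}

\end{document}
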